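\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Diff}{Diff}

\title{\bf Isometries of quaternionic kernel metrics\\ and compositions of regular M\"obius transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

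\begin{abstract}
Arcozzi and Sarfatti attached a Riemannian metric to reproducing kernel Hilbert spaces of slice regular functions, and found its isometries for the Hardy space. We treat all spaces of dimension at least three. Every isometry preserves the real axis, and the orientation preserving ones correspond exactly to the unitary weighted composition operators. We also show that compositions of regular M\"obius transformations approximate all orientation preserving diffeomorphisms of the ball, with interpolation. Hence these transformations neither preserve nor contract any non-trivial distance.
\end{abstract}

\bigskip

{\small
\noindent{\bf Notation.} {\it We write $\HH$ for the quaternions, $\B$ for their open unit ball and $\s=\{I\in\HH: I^2=-1\}$. The slice through $I\in\s$ is $L_I=\RR+\RR I$, and $\C=L_i$. A dot denotes the real inner product. The real differential of a map $f$ at $w$ is $f_*[w]$. An orthogonal map $A\in O(3)$ of the imaginary quaternions acts on $\HH$ by $T_A(x+yI)=x+yA(I)$. Dimensions of Hilbert spaces are taken over $\HH$.}
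}

\section{Introduction}

Let $\Omega\subseteq\HH$ be a symmetric slice domain, and let $\Hi$ be a right quaternionic Hilbert space of slice regular functions on $\Omega$ with a reproducing kernel: $f(w)=\langle f,k_w\rangle$. The basic example is the Hardy space $H^2(\B)$, where $k_w(q)=\sum_n q^n\overline w^n$. If $k_w\neq0$ for all $w$, the formulas
\[
\delta_\Hi(w,q)^2=1-\frac{|k_w(q)|^2}{k_w(w)k_q(q)},\qquad \delta_\Hi(w,w+d)^2=|d|^2_{g_\Hi(w)}+O(|d|^3)
\]
define a pseudo-distance $\delta_\Hi$ and a field of quadratic forms $g_\Hi$. We call $\Hi$ \emph{admissible} if $g_\Hi$ is a Riemannian metric. This is so, for instance, whenever $\Hi$ contains the functions $1$ and $q$.

These metrics were introduced by Arcozzi and Sarfatti \cite{AS}, who proved two main theorems. The first computes the metric of $H^2(\B)$ and shows that its isometry group $\Gamma$ is generated by the maps $T_A$, by $q\mapsto-\overline q$, and by $M_\lambda(q)=(1-\lambda q)^{-1}(q-\lambda)$ with $-1<\lambda<1$. The second concerns the regular M\"obius transformations of Stoppato \cite{St},
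\begin{equation}\label{mob}
q\mapsto M_a(q)c,\qquad M_a(q)=(1-q\overline a)^{-*}*(q-a),\qquad a\in\B,\ |c|=1.
\end{equation}
It says that no Riemannian metric on $\B$ is invariant under all of these and all the maps $T_A$. Quiroga-Barranco later recovered the Hardy metric from the transformations \eqref{mob} in \cite{Q1}, and described $\Gamma$ through the Lie group $Sp(1,1)$ in \cite{Q2}. To our knowledge, no classification of isometries has been given beyond the Hardy space.

We improve both theorems of \cite{AS}. For the first, we allow arbitrary domains and kernels, and isometries between different spaces. A function is \emph{slice preserving} if it maps each $\Omega\cap L_I$ into $L_I$. A kernel is slice preserving if $k_w(q)\in L_I$ whenever $q,w\in L_I$.

\begin{teo}\label{main}
Let $\Hi_1,\Hi_2$ be admissible spaces on $\Omega_1,\Omega_2$, with $\dim\Hi_1\ge3$, and let $\Phi$ be an isometry of $(\Omega_1,g_{\Hi_1})$ onto $(\Omega_2,g_{\Hi_2})$.

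\noindent{\bf (I)} There is a slice preserving regular bijection $\phi:\Omega_1\to\Omega_2$ such that $\Phi(x+y\s)=\phi(x+y\s)$ for all $x+y\s\subset\Omega_1$. In particular, $\Phi(\Omega_1\cap\RR)=\Omega_2\cap\RR$.

\noindent{\bf (II)} If $\Phi$ preserves orientation, there is a regular function $u$ without zeros on $\Omega_1$ such that
\begin{equation}\label{form}
\Phi(q)=\phi\big(u(q)^{-1}q\,u(q)\big)
\end{equation}
and $f\mapsto u*(f\circ\phi)$ is a unitary operator from $\Hi_2$ onto $\Hi_1$. Conversely, every unitary operator of this form defines an orientation preserving isometry through \eqref{form}.

\noindent{\bf (III)} Let $\Hi$ be an admissible space on $\Omega$, with $\dim\Hi\ge3$ and slice preserving kernel. The full isometry group of $g_\Hi$ is the direct product of the following two groups:
\begin{itemize}
\item[(a)] the group $G_\Hi$ of the slice preserving regular bijections $\phi$ of $\Omega$ for which
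\begin{equation}\label{G}
k_w(q)=r(q)\,k_{\phi(w)}(\phi(q))\,\overline{r(w)}
\end{equation}
holds with some slice preserving regular function $r$;
\item[(b)] the group of the maps $T_A$, $A\in O(3)$.
\end{itemize}
\end{teo}

Part (II) is a quaternionic counterpart of Calabi's rigidity theorem \cite{Ca}, and of its operator theoretic form due to Cowen and Douglas \cite{CD}: the metric determines the space up to rescaling and change of variable. The complex proof recovers the kernel from a K\"ahler potential. That route is not available here, and most of the work consists in recovering the slice structure from the bare metric.

\begin{coro}\label{radial}
{\bf (I)} If $\Hi$ is admissible and $\dim\Hi\ge3$, the isometry group of $g_\Hi$ is not transitive and has dimension at most $4$. The Hardy space attains this bound.

\noindent{\bf (II)} Let $k_w(q)=\sum c_nq^n\overline w^n$ on $\B$, where $c_n\ge0$, $c_0c_1>0$, and some other $c_n$ is positive. If $\sum c_nt^n=c_0(1-t)^{-\nu}$ for some $\nu>0$, the isometry group is $\Gamma$. Otherwise it consists of the maps $\pm T_A$.
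\end{coro}

Thus the weighted Bergman kernels have the same isometries as the Hardy kernel, which is the case $\nu=1$, while the group of the Dirichlet kernel is compact.

The assumption on the dimension is sharp. The kernel $1+q\overline w$ gives the metric $|dq|^2/(1+|q|^2)^2$ on $\B$, which is invariant under $O(4)$. Orientation matters too. The isometries in (II) and (III) preserve $\delta_\Hi$, but in Proposition \ref{example} we construct an orientation reversing isometry that does not. For kernels that are not slice preserving, we give no criterion for the existence of orientation reversing isometries. When they exist, they satisfy (I) and form a single coset of the group described in (II).

The second theorem of \cite{AS} leaves open whether the maps \eqref{mob} preserve some structure other than a Riemannian metric. Bisi and Stoppato had shown that in general they neither preserve nor contract the Poincar\'e distance \cite{BS}. Let $\M$ be the set of all finite compositions of maps \eqref{mob}; inverses are not used. Let $\Diff_0(\overline\B)$ be the group of the diffeomorphisms of the closed ball that are smoothly isotopic to the identity.

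\begin{teo}\label{dense}
{\bf (I)} The set $\M$ is dense in $\Diff_0(\overline\B)$ in the $C^\infty$ topology. Every orientation preserving diffeomorphism of $\B$ is a limit of elements of $\M$, uniformly with all derivatives on compact sets. In both cases the approximants can be chosen to agree with the given map to any prescribed finite order at finitely many prescribed points of $\B$.

\noindent{\bf (II)} If a function $d:\B\times\B\to[0,\infty]$ satisfies $d(M(p),M(q))\le d(p,q)$ for all regular M\"obius transformations $M$, then $d$ is constant off the diagonal. If $F:T\B\to[0,\infty]$ satisfies $F(M_*v)\le F(v)$ for all such $M$, then $F$ is constant on the non-zero vectors.
\end{teo}

Part (II) uses neither the maps $T_A$ nor any regularity of $d$ or $F$, and it replaces invariance by an inequality. In particular, no Schwarz--Pick inequality holds for all regular self-maps of $\B$ with respect to a Riemannian or Finsler metric, or to any distance other than a multiple of the discrete one.

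After some preliminaries, we show in Section \ref{curv} that curvature detects the real axis. Theorem \ref{main} is proved in Section \ref{iso}. Section \ref{comp} contains the proof of Theorem \ref{dense} and can be read independently.

\section{Preliminaries}

Our reference for regular functions is \cite{GSS}. A domain $\Omega$ is a symmetric slice domain if it meets $\RR$, is a union of spheres $x+y\s$, and has connected intersection with each slice. A function $f$ on $\Omega$ is regular if $(\p_x+I\p_y)f(x+yI)=0$ for every $I\in\s$. Regular functions are real analytic, and they vanish identically if they vanish on a real interval (Identity Principle). The regular product is
\[
u*f(q)=u(q)f\big(u(q)^{-1}q\,u(q)\big)\quad\text{if }u(q)\ne0,\qquad u*f(q)=0\quad\text{otherwise}.
\]
If $\phi$ is regular and slice preserving, then $f\circ\phi$ is regular. Such maps $\phi$ correspond to the holomorphic functions on $D=\Omega\cap\C$ satisfying $\phi(\overline z)=\overline{\phi(z)}$.

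Let $\ell^2$ be the left $\HH$-vector space of square summable sequences, finite or infinite, with $(a,b)=\sum a_n\overline{b_n}$ and $a\cdot b=\RRe(a,b)$. We also regard it as a complex space, under left multiplication by $i$. An orthonormal basis $\{e_n\}$ of $\Hi$ gives a map $E=(e_n):\Omega\to\ell^2$ with
\[
k_w(q)=(E(q),E(w)).
\]
Changing the basis amounts to composing $E$ with an arbitrary left linear unitary map. By the Identity Principle, the values of $E$ on any real interval span a dense subspace. By the uniform boundedness principle $E$ is locally bounded, so it is regular as a vector valued function. It has a norm convergent expansion $\sum(q-x_0)^na_n$ near each real point $x_0$, and the Representation Formula gives
\begin{equation}\label{rep}
E(x+yI)=\alpha(z)+I\beta(z),\qquad z=x+iy,\qquad \alpha_x=\beta_y,\quad\alpha_y=-\beta_x.
\end{equation}

The metric $g_\Hi$ is equal to the form $g_E$ given by
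\begin{equation}\label{gE}
|d|^2_{g_E}=\frac{\|E\|^2\|E_*d\|^2-|(E_*d,E)|^2}{\|E\|^4}.
\end{equation}
This is the pull-back of the Fubini--Study metric on the projective space of left lines in $\ell^2$. It is real analytic, and it does not change if $E$ is multiplied on the left by a smooth function without zeros. At a real point $E_*d=d\,E'(x)$, so that \emph{$g_E$ is a multiple of the Euclidean metric at real points}.

We use the complex structure and the twistor lift of Gentili, Salamon and Stoppato \cite{GSaS}. At $q=x+yI$, $y>0$, let $\JJ$ be left multiplication by $I$ on the tangent space, and set $z(q)=x+iy$. Then $(\Omega\setminus\RR,\JJ)$ is the product of $D^+=D\cap\{y>0\}$ and the Riemann sphere $\s$. It is connected, and $z$ is holomorphic on it. By \eqref{rep}, $E_*(\JJ d)=I\,E_*d$. Hence $g=g_E$ is Hermitian, and the complex bilinear extension of the dual metric satisfies
\begin{equation}\label{eik}
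g^{-1}(dz,dz)=0.
\end{equation}
For $\tau\in\C$ put $v=1+\tau j$ and $q=v^{-1}zv$. Then $(z,\tau)$ are coordinates on $\Omega\setminus\RR$, away from the points with $I=-i$, and
\begin{equation}\label{lift}
s(z,\tau):=vE(q)=v\alpha+iv\beta=E(z)+\tau jE(\overline z)
\end{equation}
is a holomorphic function of $(z,\tau)$, with $g_s=g_E$.

\section{Curvature of the metrics associated with reproducing kernels}\label{curv}

Let $\Hi$ be admissible and $g=g_\Hi$. We write $R$ for the curvature tensor, with the sign chosen so that $K(X,Y)=R(X,Y,X,Y)$ is the sectional curvature of an orthonormal pair.

Given $p\in\Omega$, choose the basis so that only the first component of $E(p)$ is non-zero. Dividing on the left by the first component, we replace $E$ by $(1,F)$, with $F(p)=0$. In this chart the Fubini--Study metric is Euclidean up to terms of order $\|F\|^2$. So $T_p\Omega$ is identified isometrically with the image $V$ of $F_*[p]$, and the second fundamental form $B$ is the component of the Hessian of $F$ orthogonal to $V$. The Gauss equation reads
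\begin{equation}\label{gauss}
R(X,Y,Z,W)=R_0(X,Y,Z,W)+B(X,Z)\cdot B(Y,W)-B(X,W)\cdot B(Y,Z).
\end{equation}
Here $R_0$ is the curvature tensor of quaternionic projective space (see \cite{Is}):
\begin{multline}\label{R0}
R_0(X,Y,Z,W)=(X\cdot Z)(Y\cdot W)-(X\cdot W)(Y\cdot Z)\\
+\sum_{I=i,j,k}\big[(IX\cdot Z)(IY\cdot W)-(IX\cdot W)(IY\cdot Z)+2(IX\cdot Y)(IZ\cdot W)\big].
\end{multline}
It gives curvature $4$ to every plane contained in a quaternionic line. Infinite dimension causes no difficulty, since the $3$-jet of $F$ at $p$ lies in a finite dimensional subspace.

We say that $g$ is \emph{axial at $p$, with parameter $\xi$}, if there is a unit vector $e\in T_p\Omega$ such that every plane $\pi\subset T_p\Omega$ has curvature
\begin{equation}\label{axial}
K(\pi)=4+\xi-3\xi|e_\pi|^2,
\end{equation}
where $e_\pi$ is the orthogonal projection of $e$ on $\pi$. This property is invariant under isometries.

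\begin{lem}\label{real}
The metric is axial at every real point $x$, with a parameter $\xi(x)\ge0$. If $\dim\Hi\ge3$, then $\xi>0$ on a dense subset of $\Omega\cap\RR$.
\end{lem}

\begin{proof}
We may write $E(x+q)=(1,0)+q(b_1,c_1)+q^2(b_2,c_2)+O(|q|^3)$. Then
\[
F=qc_1+q^2c_2-qb_1q\,c_1+O(|q|^3),
\]
so $V=\HH c_1$. Identify $d\in\HH$ with $dc_1/\|c_1\|\in V$. The term $qb_1qc_1$ is tangent, hence
\[
B(d,d')=\tfrac12(dd'+d'd)\,\eta,
\]
where $\eta$ is the normal component of $2c_2/\|c_1\|^2$. Every plane has an orthonormal basis $I$, $\cos t+J\sin t$, with $I,J\in\s$ orthogonal. By \eqref{gauss} its curvature is
\[
4+\|\eta\|^2(-\cos2t-\cos^2t)=4+\|\eta\|^2(1-3\cos^2t).
\]
This is \eqref{axial}, with $e=1$ and $\xi=\|\eta\|^2$.

The vectors $E(x),E'(x)$ are independent by admissibility, and $\xi(x)=0$ exactly when $E''(x)$ lies in their span. If this happens on an interval, $E$ solves there a linear equation $E''=aE+bE'$ with smooth quaternionic coefficients. Its values on the interval then lie in a fixed two-dimensional subspace, so $\dim\Hi\le2$.
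\end{proof}

The next lemma is the key step. Its proof balances holomorphic sectional curvature against the isotropic curvature of Micallef and Moore \cite{MM}.

\begin{lem}\label{nonreal}
At a non-real point, $g$ cannot be axial with a positive parameter.
\end{lem}

\begin{proof}
Choose the units $i,j,k$ so that the point is $p=x+iy$, $y>0$, and use the coordinates \eqref{lift}. Write $s=(a+bj,\sigma)$, where $a,b$ are complex valued and $b,\sigma$ vanish at $p$. All three functions are holomorphic, and after division by $a$ we may assume $a=1$. Then $F=(1+bj)^{-1}\sigma$ agrees with $\sigma-bj\sigma$ up to third order terms. Thus $V$ is a complex plane, and
\begin{equation}\label{B}
B=P+Q,\qquad Q(U,U')=-\theta(U)n(U')-\theta(U')n(U).
\end{equation}
Here $P$, the normal part of the Hessian of $\sigma$, is symmetric and complex bilinear; $\theta=db$ is a complex linear form on $V$; and $n(U)$ is the normal component of $jU$. Since $n(iU)=-in(U)$, we have $Q(iU,iU')=Q(U,U')$.

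Take a unitary basis $X,Y$ of $V$ with $\theta(Y)=0$. Adjusting the phases, we obtain $\theta(X)=t\ge0$ and $(X,Y)=cj$ with $0\le c\le1$. Then $jX=-cY+n(X)$ and $jY=cX+n(Y)$, so that
\[
\|n(U)\|^2=(1-c^2)\|U\|^2\qquad(U\in V).
\]

{\it Holomorphic sectional curvature.} For a unit vector $U$ we have $B(iU,iU)=Q(U,U)-P(U,U)$ and $B(U,iU)=iP(U,U)$. By \eqref{gauss},
\begin{equation}\label{hol}
K(U,iU)=4+\|Q(U,U)\|^2-2\|P(U,U)\|^2\le4+4t^2(1-c^2).
\end{equation}

{\it Isotropic curvature.} Complexify all spaces by means of a new imaginary unit $\iota$, and extend all forms multilinearly. Put $Z=X-\iota\,iX$ and $W=Y-\iota\,iY$. Then $iZ=\iota Z$, $iW=\iota W$, $Z\cdot\overline Z=W\cdot\overline W=2$ and $Z\cdot\overline W=0$.

We evaluate \eqref{R0} on $(Z,W,\overline Z,\overline W)$. The first line gives $4$, and the term $I=i$ gives $-4$. For $I=j,k$, the vectors $IZ,IW,\overline Z,\overline W$ lie in the same eigenspace of $i$, which is isotropic, so only $2|IZ\cdot W|^2$ survives. As $jZ\cdot W=-2c$ and $kZ\cdot W=2\iota c$, the total is $16c^2$. Next, $P$ does not contribute to
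\[
B(W,\overline W)=2Q(Y,Y)=0,\qquad B(Z,\overline W)=2Q(X,Y)+2\iota Q(X,iY)=-2t\big(n(Y)+\iota\,n(iY)\big).
\]
Since $B(W,\overline Z)$ is the conjugate of $B(Z,\overline W)$, we get
\begin{equation}\label{isot}
R(Z,W,\overline Z,\overline W)=16c^2-8t^2(1-c^2).
\end{equation}
The quantity $t$ now cancels. For every unit vector $U$,
\begin{equation}\label{key}
K(U,iU)+\tfrac12R(Z,W,\overline Z,\overline W)\le4+8c^2.
\end{equation}

{\it Conclusion.} Assume \eqref{axial}, and let $S(U,U')=\frac12(4+\xi)\,U\cdot U'-3\xi(U\cdot e)(U'\cdot e)$. Sectional curvatures determine $R$, so for all vectors
\begin{multline*}
R(U_1,U_2,U_3,U_4)=S(U_1,U_3)\,U_2\cdot U_4+S(U_2,U_4)\,U_1\cdot U_3\\
-S(U_1,U_4)\,U_2\cdot U_3-S(U_2,U_3)\,U_1\cdot U_4.
\end{multline*}
Hence $R(Z,W,\overline Z,\overline W)=2\operatorname{tr}S=16-2\xi$. If $U$ is orthogonal to $e$ and $ie$, then $K(U,iU)=4+\xi$. The left side of \eqref{key} equals $12$, which forces $c=1$. But then \eqref{hol} gives $\xi\le0$.
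\end{proof}

\section{Isometries}\label{iso}

Write $g_m=g_{\Hi_m}$, and let $E_m$ be the map associated with $\Hi_m$, $m=1,2$. The isometry $\Phi$ is linear in normal coordinates, so it is real analytic.

\subsection{Proof of Theorem \ref{main} (I)}

{\it The real axis is preserved.} By Lemmas \ref{real} and \ref{nonreal}, $\Phi$ maps a dense subset of $\Omega_1\cap\RR$, hence all of it, into $\RR$. Moreover $g_1$ does not have constant curvature. A two-dimensional space gives constant curvature $4$, so $\dim\Hi_2\ge3$. The same argument then applies to $\Phi^{-1}$.

{\it The spheres are preserved.} We show that a solution of \eqref{eik} is determined by its behaviour along the axis. (A similar principle, that a complexified curve determines a family of null hypersurfaces, is familiar in relativity; see \cite{ANK}.) Fix a real point $x_0\in\Omega_1$. Let $\phi$ be the holomorphic extension of $\Phi|_\RR$ to a small disc about $x_0$, and let $\varepsilon$ be the sign of $\phi'(x_0)$. On $\Omega_1\setminus\RR$ define
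\[
\zeta=\RRe\Phi+i\varepsilon|\IIm\Phi|.
\]
This is $z\circ\Phi$ or its conjugate, so $g_1^{-1}(d\zeta,d\zeta)=0$.

At a real point $x$ the differential of $\Phi$ is conformal in the Euclidean sense, and it preserves $\RR$. So it maps each $I\in\s$ to an imaginary quaternion of norm $|\phi'(x)|$. It follows that $\IIm\Phi(x+yI)$ is $y$ times a non-vanishing analytic function of $(x,y,I)$. Therefore $\zeta$, as a function of $(x,y,I)$, extends analytically across $y=0$, and
\[
\zeta=\phi(x)+iy\phi'(x)+O(y^2).
\]
Put $\chi=\phi^{-1}\circ\zeta-z$. If $\chi$ does not vanish identically, then $\chi=y^nf(x,I)+O(y^{n+1})$ with $n\ge2$ and $f\not\equiv0$. The Euclidean norm of $d\chi$ is $O(y^{n-1})$. Also, $g_1^{-1}$ differs by $O(y)$ from a positive multiple $\lambda(x)$ of the Euclidean form. Both $z$ and $z+\chi$ solve \eqref{eik}, whence
\[
0=2g_1^{-1}(dz,d\chi)+g_1^{-1}(d\chi,d\chi)=2\lambda(\chi_x+i\chi_y)+O(y^n)=2in\lambda f\,y^{n-1}+O(y^n).
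\]
This contradicts $f\not\equiv0$. Thus $\zeta=\phi(z)$ near $x_0$.

By analyticity, $\zeta$ is a holomorphic function of $z$ alone on all of the connected set $\Omega_1\setminus\RR$. It has real boundary values on $\Omega_1\cap\RR$, so by Schwarz reflection it extends to a slice preserving regular function $\phi$ on $\Omega_1$. By construction $\Phi(x+y\s)\subseteq\phi(x+y\s)$. Since $\Phi^{-1}$ also maps spheres into spheres, equality holds and $\phi$ is a bijection onto $\Omega_2$. \qed

\subsection{Proof of Theorem \ref{main} (II)}

We first show that the metric determines the kernel, once the latter is normalized on the axis.

\begin{lem}\label{unique}
Let $E,\widetilde E$ be regular $\ell^2$-valued functions without zeros on a ball with real centre $x_0$. Suppose that $g_E=g_{\widetilde E}$ is positive definite and that $\|E\|=\|\widetilde E\|$ at real points. Then $(E(q),E(w))=(\widetilde E(q),\widetilde E(w))$ for all $q,w$.
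\end{lem}

\begin{proof}
With the notation of \eqref{rep}, put
\[
m=\|\alpha\|^2+\|\beta\|^2,\qquad \mu=2\IIm(\alpha,\beta),\qquad\Delta=\|\alpha\|^2\|\beta\|^2-|(\alpha,\beta)|^2.
\]
On the sphere $x+y\s$, $y>0$, we have $\|E\|^2=m+\mu\cdot I$. By \eqref{gE}, the metric induced on this sphere is $\Delta\|E\|^{-4}|dI|^2$. Moreover,
\begin{equation}\label{b}
m^2-|\mu|^2-4\Delta=|b|^2,\qquad\text{where}\quad b=\|\alpha\|^2-\|\beta\|^2+2i\,\alpha\cdot\beta.
\end{equation}
The Cauchy--Riemann equations in \eqref{rep} show that $b$ is holomorphic in $z$, and $b(x)=\|E(x)\|^2$ for real $x$. Denoting by a tilde the same objects for $\widetilde E$, we deduce $b=\widetilde b\not\equiv0$.

The two metrics agree on the sphere, so $\|E\|^2=c\|\widetilde E\|^2$ there, with the constant $c=(\Delta/\widetilde\Delta)^{1/2}$. Hence $m=c\widetilde m$, $\mu=c\widetilde\mu$ and $\Delta=c^2\widetilde\Delta$, and \eqref{b} gives $|b|=c|\widetilde b|$. Thus $c=1$ wherever $b\neq0$, and $\|E\|=\|\widetilde E\|$ everywhere by continuity.

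Finally, write $E(x_0+w)=\sum w^na_n$, and let $\pi_I$ be the orthogonal projection of $\HH$ onto $L_I$. For $w\in L_I$,
\[
\|E(x_0+w)\|^2=\sum_{n,l}w^n\overline w^l\,\pi_I\big((a_n,a_l)\big).
\]
So $\|E\|$ determines $\pi_I((a_n,a_l))$ for every $I$. It therefore determines all the products $(a_n,a_l)$, and with them the kernel.
\end{proof}

Let $\Phi$ preserve orientation, and let $\phi$ be given by part (I). At a real point, $\phi_*$ is multiplication by a non-zero real number, so the diffeomorphism $\phi$ preserves orientation too. The map $\Psi=\phi^{-1}\circ\Phi$ sends each sphere $x+y\s$ onto itself. At a real point $x$ its differential is conformal, fixes $1$ and preserves orientation. Hence it acts on $\s$ as a rotation, which depends analytically on $x$.

{\it Construction of $u$.} Near a real point $x_0$ we can choose an analytic function $u(x)$ with
\[
\Psi_*[x]I=u(x)^{-1}Iu(x),\qquad |u(x)|=\frac{\|E_1(x)\|}{\|E_2(\phi(x))\|}.
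\]
Its Taylor series extends $u$ to a regular function without zeros on a small ball $\Omega'$ centred at $x_0$. Let $S_u(q)=u(q)^{-1}qu(q)$. This map preserves the spheres and has the same differential as $\Psi$ at real points. If $\Omega'$ is small enough, it is a diffeomorphism of $\Omega'$. The function
\[
\widetilde E=u*(E_2\circ\phi)=u\,(E_2\circ\phi\circ S_u)
\]
is regular, and $g_{\widetilde E}=(\phi\circ S_u)^*g_2$. So $\Theta=S_u^{-1}\circ\Psi$ is an isometry from $(\Omega',g_{E_1})$ to $(\Omega',g_{\widetilde E})$. It satisfies $z\circ\Theta=z$, and its differential is the identity at real points.

{\it The map $\Theta$ is the identity.} Both metrics are Hermitian for $\JJ$. The differential $\Theta_*$ preserves the tangent planes to the spheres, hence also their orthogonal complements. On the latter it commutes with $\JJ$, because it preserves $dz$. On the former it is an isometry, and it must then preserve their orientation, because $\Theta$ preserves the orientation of $\HH$. So $\Theta$ is $\JJ$-holomorphic. Write $\Theta(x+yI)=x+y\,h_I(z)$ for $y>0$. Then $h_I$ is a holomorphic map into $\s$, with the constant boundary value $I$ on a real interval. Hence $h_I\equiv I$.

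{\it Conclusion.} We have proved \eqref{form} on $\Omega'$, and Lemma \ref{unique} applies to $E_1$ and $\widetilde E$. The values of each of these two maps span a dense subspace, so they differ by a left linear unitary map. After a change of basis in $\Hi_2$,
\begin{equation}\label{E12}
E_1=u\,(E_2\circ\Phi)
\end{equation}
on $\Omega'$. The formula $u=(E_1,E_2\circ\Phi)/\|E_2\circ\Phi\|^2$ extends $u$ real analytically to $\Omega_1$. By analytic continuation, \eqref{E12} holds on $\Omega_1$, so $u$ has no zeros. For the same reason \eqref{form} holds on $\Omega_1$, and $u$ is regular, the slices of $\Omega_1$ being connected. Now \eqref{E12} says that $f\mapsto u*(f\circ\phi)$ maps an orthonormal basis of $\Hi_2$ onto one of $\Hi_1$.

Conversely, suppose that this operator is unitary. The functions in $\Hi_1$ have no common zero, so $u$ has no zeros, and \eqref{E12} holds with $\Phi=\phi\circ S_u$ for suitable bases. Thus $\Phi$ preserves $\delta$, and $\Phi^*g_2=g_1$. In particular, $S_u$ is a local diffeomorphism. It maps each sphere to itself as a covering, so it is bijective. At real points its differential is a rotation, so $\Phi$ preserves orientation. \qed

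\subsection{Slice preserving kernels}

\begin{proof}[Proof of Theorem \ref{main} (III)]
The kernel is real at pairs of real points. Applying the Gram--Schmidt process to kernel functions at a dense sequence of real points, we obtain a basis for which $\alpha$ and $\beta$ in \eqref{rep} have real components. For $q=x+yI$ and $w=x'+y'J$ we then have
\[
k_w(q)=a_0+a_1I+a_2J+a_3IJ,
\]
where the $a_l$ are real and independent of $I,J$. The modulus of this quaternion depends on $I,J$ only through $I\cdot J$. So every $T_A$ preserves $\delta_\Hi$. By \eqref{G}, so does every $\phi\in G_\Hi$. The two groups commute and have trivial intersection.

Let $\Phi$ be an isometry. Composing with $q\mapsto\overline q$ if necessary, we may assume that it preserves orientation. For real $x,x'$, \eqref{E12} gives
\[
k_{x'}(x)=u(x)\,k_{\phi(x')}(\phi(x))\,\overline{u(x')}.
\]
Both kernel values are real, and non-zero when $x$ is close to $x'$. Hence $u(x)\overline{u(x')}$ is real for such $x$. It follows that $u=ru_0$, where $u_0$ is a constant of norm one and $r$ is real on an interval, hence slice preserving. Then $\Phi=\phi\circ T_A$, with $A(I)=u_0^{-1}Iu_0$. The identity \eqref{G} holds at real points, and therefore everywhere, by the Identity Principle in each variable.
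\end{proof}

\begin{proof}[Proof of Corollary \ref{radial}]
The orbit of a real point lies in $\RR$, and its stabilizer embeds in $O(1)\times O(3)$. This gives (I), since $\dim\Gamma=4$.

In (II), the slice preserving regular bijections of $\B$ are the maps $\pm M_\lambda$, and $G_\Hi$ contains $\pm\mathrm{id}$. Suppose that it contains $M_\lambda$ for some $\lambda\ne0$. By \eqref{G}, the metric $\p\overline\p\log\sum c_n|z|^{2n}$ on the complex unit disc is invariant under $M_\lambda$. It is also invariant under rotations, and these maps generate a transitive group. So the metric is $\nu(1-|z|^2)^{-2}|dz|^2$ for some $\nu>0$. A radial harmonic function on the disc is constant, whence $\sum c_nt^n=c_0(1-t)^{-\nu}$. Conversely, this kernel satisfies \eqref{G} for every $M_\lambda$, with $r=(M_\lambda')^{\nu/2}$. It is enough to check this at real points, where it is the classical identity.
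\end{proof}

\subsection{An orientation reversing isometry}

\begin{pro}\label{example}
There is an infinite dimensional admissible space $\Hi$ on $\B$ such that $g_\Hi$ has an orientation reversing isometry which does not preserve $\delta_\Hi$.
\end{pro}

\begin{proof}
We work on a strip $\{|\IIm q|<y_0\}$, which the slice preserving map $\tanh(\pi q/4y_0)$ takes onto $\B$. Let $\epsilon=1/10$ and
\[
\kappa(t)=(5-4\cos t)^{-1/2}e^{i\epsilon(t-\sin t)}.
\]

{\it The space.} The first factor equals $\frac12|1-e^{it}/2|^{-1}$. Its Fourier coefficients are $\gamma_n=\frac12\sum_{l\ge0}b_lb_{l+|n|}$, where $b_l=\binom{2l}{l}8^{-l}$. Since $\frac14\le b_{l+1}/b_l\le\frac12$, we have $\gamma_n=O(2^{-|n|})$ and $0<\gamma_{n-l}\le4^{|l|}\gamma_n$. Also, $e^{-i\epsilon\sin t}=1+\sum\eta_le^{ilt}$, with $\eta_l$ real and $\sum4^{|l|}|\eta_l|\le e^{4\epsilon}-1<1$. Therefore
\[
\kappa(t)=\sum_{n\in\mathbb Z}p_ne^{i(n+\epsilon)t},\qquad0<p_n<2\gamma_n.
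\]
Let $\Hi$ have as an orthonormal basis the regular extensions of the functions $\sqrt{p_n}\,e^{i(n+\epsilon)x}$. They are square summable on a strip. Real translations act unitarily, and $E(x),E'(x)$ are independent, so $\Hi$ is admissible if $y_0$ is small.

{\it The isometry.} In the coordinates \eqref{lift}, using $\overline{\kappa(t)}=\kappa(-\overline t)$, we find
\begin{equation}\label{ss}
(s(z,\tau),s(z',\tau'))=\kappa(z-\overline{z'})+\tau\overline{\tau'}\kappa(\overline{z'}-z)+\big[\tau\kappa(z'-z)-\tau'\kappa(z-z')\big]j.
\end{equation}
Put $a_\pm(y)=\kappa(\pm2iy)$ and $\mathcal N=\|s\|^2=a_++|\tau|^2a_-$. As $\kappa(0)=1$ and $\kappa'(0)=0$, we get $(ds,s)=\p\mathcal N+d\tau\,j$. Then \eqref{gE} becomes
\[
g=\p\overline\p\log\mathcal N-\mathcal N^{-2}|d\tau|^2,
\]
where the first term is read as a Hermitian form. Let $\vartheta=\arg\tau$. The coefficients of $g$ in the coordinates $x,y,\log|\tau|,\vartheta$ depend only on $y$ and $|\tau|$. The terms containing $d\vartheta$ are
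\[
|\tau|^2\mathcal N^{-2}\big[(a_+a_--1)\,d\vartheta^2-(a_+a_-'-a_+'a_-)\,dx\,d\vartheta\big].
\]
From $a_+a_-=(5-4\cosh2y)^{-1}$ and $a_-/a_+=e^{2\epsilon(2y-\sinh2y)}$ we obtain $a_+a_-'-a_+'a_-=-\epsilon(a_+a_--1)$. So these terms are a multiple of $d\vartheta\,(d\vartheta+\epsilon\,dx)$, and $g$ is invariant under
\[
\Phi:(z,\tau)\mapsto(z,e^{-i\epsilon x}\overline\tau).
\]
Since $\tau$ is a stereographic coordinate on $\s$, we have $\Phi(x+yI)=x+yA_x(I)$, where $A_x\in O(3)$ is a reflection depending analytically on $x$. Thus $\Phi$ is an orientation reversing isometry of the whole strip.

{\it The distance is not preserved.} Take $z'=z+t$ with $t$ real. The squared modulus of \eqref{ss} depends on the arguments of $\tau,\tau'$ only through $2\RRe(\tau\overline{\tau'}H)$, where
\[
H=\kappa(t-2iy)\kappa(t+2iy)-\kappa(t)^2=-4y^2\kappa(t)^2(\log\kappa)''(t)+O(y^4).
\]
The map $\Phi$ preserves $\mathcal N$ and replaces $\tau\overline{\tau'}$ by $e^{i\epsilon t}\overline\tau\tau'$. If it preserved $\delta_\Hi$, then $e^{i\epsilon t/2}H$ would be real, and so would $e^{i\epsilon t/2}\kappa^2(\log\kappa)''$. At $t=\pi$, however, the last expression equals $\frac2{81}e^{i\pi/4}$.
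\end{proof}

\section{Compositions of regular M\"obius transformations}\label{comp}

The map $M_a$ is the composition of $q\mapsto(1-qa)^{-1}q(1-qa)$ with a classical M\"obius transformation of $\B$. The first map is inverted by replacing $a$ with $\overline a$; see \cite{BS}. These formulas are valid on $\overline\B$ and are smooth in $a$, so $\M\subset\Diff_0(\overline\B)$.

We pass from a Lie algebra of vector fields to a dense set of diffeomorphisms, as in the work of Lukatskii on spheres \cite{Lu} and in Anders\'en--Lempert theory \cite{AL}. The main task is to identify the Lie algebra.

\subsection{The Lie algebra}

Since $M_a(q)=-a+(1-|a|^2)\sum_{n\ge1}q^n\overline a^{\,n-1}$, the curves $M_{ta}$ and $q\mapsto qe^{tv}$ have at $t=0$ the velocities
\[
V_a(q)=q^2\overline a-a\quad(a\in\HH),\qquad R_v(q)=qv\quad(\RRe v=0).
\]
Let $\gm$ be the real Lie algebra generated by these fields, with the bracket $[X,Y]=Y_*X-X_*Y$.

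\begin{pro}\label{lie}
The algebra $\gm$ consists of all the polynomial vector fields on $\RR^4$ that are tangent to $\p\B$.
\end{pro}

\begin{proof}
The generators are polynomial and tangent to $\p\B$, so only one inclusion needs proof. Put $\rho=1-|q|^2$.

{\it Some fields of degree two.} Let $C_a(q)=q\overline aq-a=2(q\cdot a)q-(1+|q|^2)a$. We have $C_1=V_1$, and for imaginary $v$
\[
[R_v,C_1]=-C_v,\qquad[C_1,C_v]=2vq+2qv.
\]
So $\gm$ contains all the $C_a$ and the fields $q\mapsto vq$. Bracketing with a linear field does not raise degrees. Hence $\gm$ is invariant under push-forward by the maps $q\mapsto wq$, $|w|=1$. As $q^2=2(\RRe q)q-|q|^2$, the push-forward of $V_a$ is
\begin{equation}\label{push}
2(q\cdot w)\,q\overline a-|q|^2w\overline a-wa\ \in\ \gm.
\end{equation}
Fix $b\in\HH$, take $a=\overline bw$, and sum over $w=1,i,j,k$. Since $\sum(q\cdot w)\overline w=\overline q$ and $\sum w\overline bw=-2b$, the result is $2\rho b$. Thus $\gm$ contains the fields $\rho b$, and also
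\[
K_a=\tfrac12(\rho a-C_a)=a-(q\cdot a)q.
\]

{\it The fields vanishing on the boundary.} We prove by induction on the degree that $\rho X\in\gm$ for every polynomial field $X$. Assume this for degrees at most $n$. For $X$ homogeneous of degree $n$ and $\ell(q)=q\cdot a$,
\[
[K_a,\rho X]=\rho\big(X_*a-(n+1)\ell X+\ell(X)q\big),
\]
and consequently
\begin{equation}\label{step}
\rho\big((n+1)\ell X-\ell(X)q\big)\in\gm.
\end{equation}
If $n=0$, we take $X=a$ and sum over $a=1,i,j,k$, obtaining $-3\rho q\in\gm$. If $n\ge1$, we take $X=fq$, with $f$ a real homogeneous polynomial of degree $n-1$, obtaining $n\rho\ell fq\in\gm$. In both cases $\rho fq\in\gm$ for all real homogeneous $f$ of degree $n$. This applies to $f=\ell(X)$, so \eqref{step} yields $\rho\ell X\in\gm$ for all $\ell$ and $X$. The induction is complete.

{\it Restriction to the boundary.} A polynomial vanishing on $\p\B$ is divisible by $\rho$. It remains to show that every tangent polynomial field on $\p\B$ is the restriction of an element of $\gm$. Such a field is a combination of $R_i,R_j,R_k$ with polynomial coefficients, namely the components of $\overline qX$. By \eqref{push} with $a$ imaginary, the restrictions include $\ell R_v$ for all linear $\ell$. That these fields generate all the others is known; see \cite{Lu}, and \cite{JC} for general compact homogeneous spaces. We include a short proof.

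Let $\mathfrak b$ be the complexification of the algebra of restrictions, and write $q=z_1+jz_2$. As derivations, $R_i=iN$, $R_j=P+\overline P$ and $R_k=i(P-\overline P)$, where
\[
N=\sum_{m=1}^2(z_m\p_{z_m}-\overline z_m\p_{\overline z_m}),\qquad P=z_1\p_{\overline z_2}-z_2\p_{\overline z_1}.
\]
From $[N,P]=2P$ and $[P,\overline P]=-N$ we get
\[
[z_1N,\overline z_2P]=z_1\overline z_2P,\qquad[z_1P,z_1\overline P]=z_1\overline z_2P-z_1^2N.
\]
So $z_1^2N\in\mathfrak b$. Left multiplications fix $N$ and act on $(z_1,z_2)$ as $SU(2)$. Hence $fN\in\mathfrak b$ for every holomorphic quadratic monomial $f$.

Now let $f$ be a monomial in $z_m,\overline z_m$ of degree at least two, with $Nf=nf$. We show that $fN\in\mathfrak b$ by induction on the degree. By conjugation we may assume $n\ge0$. If $f=\overline z_mf_1$, then $[\overline z_mN,f_1N]=(n+2)fN$. Otherwise $f=z_mf_1$ is holomorphic of degree $n$, and $[z_mN,f_1N]=(n-2)fN$; the case $n=2$ has just been settled. Thus $\mathfrak b$ contains all polynomial multiples of $R_i$ and, by symmetry, those of $R_j$ and $R_k$.
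\end{proof}

Let $\mathfrak X$ be the space of the smooth fields on $\overline\B$ tangent to $\p\B$, with the $C^\infty$ topology. If $X\in\mathfrak X$, then $X\cdot q=\rho f$ with $f$ smooth, and $X=Y-(Y\cdot q)q$ for $Y=X+fq$. Approximating $Y$ by polynomials, we see from Proposition \ref{lie} that \emph{$\gm$ is dense in $\mathfrak X$}.

\subsection{Proof of Theorem \ref{dense}}

We use two standard product formulas, both valid in the $C^\infty$ topology. If $\gamma_t$ is a smooth curve of diffeomorphisms of $\overline\B$ with $\gamma_0=\mathrm{id}$ and initial velocity $X$, then $(\gamma_{t/n})^n\to\exp(tX)$. If $X_t\in\mathfrak X$ is a smooth time dependent field, then $\exp(\frac1nX_{(n-1)/n})\circ\dots\circ\exp(\frac1nX_0)$ tends to its time-one map. Both express the convergence of Euler's method, applied to the differential equations satisfied by the jets of the flow.

{\it Approximation.} Let $\overline\M$ be the closure of $\M$ in $\Diff_0(\overline\B)$, which is a semigroup. Let $\mathfrak L$ be the closed set of the fields $X\in\mathfrak X$ such that $\exp(tX)\in\overline\M$ for all real $t$. By the first formula, $\mathfrak L$ contains the initial velocity of any smooth curve $\gamma_t$ in $\overline\M$, defined for small $|t|$, with $\gamma_0=\mathrm{id}$. So it contains the fields $V_a$ and $R_v$. The curve $\exp(tX)\exp(tY)$ shows that $\mathfrak L$ is a vector space. It is invariant under $\exp(sX)_*$ for $X\in\mathfrak L$, and differentiating in $s$ shows that it is a Lie algebra. Thus $\mathfrak L\supseteq\gm$, and $\mathfrak L=\mathfrak X$ by density. The second formula now gives $\overline\M=\Diff_0(\overline\B)$.

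{\it Interpolation.} Fix $h\in\Diff_0(\overline\B)$, distinct points $p_1,\dots,p_n\in\B$ and an order $r$. Consider the closed linear span of the fields $\psi_*V$, where $\psi\in\Diff_0(\overline\B)$ and $V$ is one of the generators $V_a,R_v$. It is invariant under all flows, hence under brackets with $\mathfrak X$. So it contains $\gm$, and it equals $\mathfrak X$. We can therefore choose fields $(\psi_l)_*V^l$, $l=1,\dots,L$, whose $r$-jets at the points $h(p_1),\dots,h(p_n)$ form a basis of the space of all such $n$-tuples of jets. Let $\gamma^l_t$ be a curve of regular M\"obius transformations through the identity with velocity $V^l$, and set
\[
h_t=(\psi_1\gamma^1_{t_1}\psi_1^{-1})\circ\dots\circ(\psi_L\gamma^L_{t_L}\psi_L^{-1})\circ h,\qquad t\in\RR^L\text{ small}.
\]
The map sending $t$ to the $r$-jets of $h_t$ at $p_1,\dots,p_n$ has invertible differential at $t=0$. Replace each of $\psi_l$, $\psi_l^{-1}$ and $h$ by a sequence in $\M$ converging to it. The resulting maps of $t$ converge in $C^1$ near $0$. By the inverse function theorem, they eventually take the value given by the jets of $h$, at parameters tending to $0$. The corresponding elements of $\M$ converge to $h$ and have the required jets.

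{\it The open ball.} By the disc theorem \cite{Pa}, an orientation preserving embedding into $\B$ of a closed ball $\{|q|\le r_0\}$, $r_0<1$, extends to a diffeomorphism of $\B$ that is isotopic to the identity with compact support. So an orientation preserving diffeomorphism of $\B$ agrees on any given compact set with an element of $\Diff_0(\overline\B)$. This completes the proof of (I).

{\it Proof of (II).} The group $\Diff_0(\overline\B)$ is transitive on ordered pairs of distinct points of $\B$, and on non-zero tangent vectors. By interpolation, so is $\M$. The assumed inequalities pass to compositions. Hence $d(p',q')\le d(p,q)$ for any two pairs of distinct points, and $F(v')\le F(v)$ for any two non-zero vectors. Exchanging their roles gives equality. \qed

\begin{thebibliography}{99}
\small
\bibitem{ANK} T. M. Adamo, E. T. Newman, C. Kozameh, \emph{Null geodesic congruences, asymptotically-flat spacetimes and their physical interpretation}, Living Rev. Relativ. 15 (2012), 1.
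\bibitem{AL} E. Anders\'en, L. Lempert, \emph{On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. 110 (1992), 371--388.
\bibitem{AS} N. Arcozzi, G. Sarfatti, \emph{Invariant metrics for the quaternionic Hardy space}, arXiv:1312.5906.
\bibitem{BS} C. Bisi, C. Stoppato, \emph{Regular vs. classical M\"obius transformations of the quaternionic unit ball}, arXiv:1209.2351.
\bibitem{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.
\bibitem{CD} M. J. Cowen, R. G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. 141 (1978), 187--261.
\bibitem{GSaS} G. Gentili, S. Salamon, C. Stoppato, \emph{Twistor transforms of quaternionic functions and orthogonal complex structures}, J. Eur. Math. Soc. 16 (2014), 2323--2353.
\bibitem{GSS} G. Gentili, C. Stoppato, D. C. Struppa, \emph{Regular functions of a quaternionic variable}, Springer, 2013.
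\bibitem{Is} S. Ishihara, \emph{Quaternion K\"ahlerian manifolds}, J. Differential Geom. 9 (1974), 483--500.
\bibitem{JC} Y. Jiang, X. Chen, \emph{Algebraic vector fields on compact homogeneous spaces are $2$-generated}, arXiv:2611.22265.
\bibitem{Lu} A. M. Lukatskii, \emph{The structure of Lie algebras of spherical vector fields and the diffeomorphism groups of $S^n$ and $RP^n$}, Siberian Math. J. 18 (1977), 119--127.
\bibitem{MM} M. J. Micallef, J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. 127 (1988), 199--227.
\bibitem{Pa} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.
\bibitem{Q1} R. Quiroga-Barranco, \emph{Geometric structures on the quaternionic unit ball and slice regular M\"obius transformations}, arXiv:2402.13175.
\bibitem{Q2} R. Quiroga-Barranco, \emph{Lie theory of the slice Riemannian geometry on the quaternionic unit ball}, arXiv:2502.18669.
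\bibitem{St} C. Stoppato, \emph{Regular Moebius transformations of the space of quaternions}, Ann. Global Anal. Geom. 39 (2011), 387--401.
\end{thebibliography}

\end{document}
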